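\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{THEOREM}[section]
\newtheorem*{thm*}{THEOREM}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cD}{\mathcal D}
\newcommand{\fh}{\mathfrak h}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bp}{\mathbf p}
\newcommand{\bk}{\mathbf k}
\newcommand{\ba}{\mathbf a}
\newcommand{\be}{\mathbf e}
\newcommand{\bP}{\mathbf P}
\newcommand{\Wel}{W_{\rm el}}
\newcommand{\Wph}{W_{\rm ph}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

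\title{Lorentz-Covariant Interacting Systems of Electrons and Photons\\ in Three Space Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a Poincar\'e-covariant quantum mechanics of any fixed number of interacting electrons and photons on all of $3+1$-dimensional Minkowski spacetime. Every state has positive energy and a multi-time wave function whose Born density has total probability one on every Cauchy surface. The coupling need not be small. Each electron variable obeys a Dirac equation whose potential is an operator on the states of the remaining particles. For systems of electrons we prove cluster separability, and convergence to the $N$-body Schr\"odinger dynamics as $c\to\infty$, with Coulomb repulsion as a limiting case. For one electron and one photon we obtain Compton scattering, with a Poincar\'e-invariant scattering operator that is unitary above a threshold. The interaction is nonlocal, and exchange antisymmetry holds for the state vectors but not exactly for the wave functions at finite times.
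\end{abstract}

\section{Introduction and summary of main results}

\begin{quote}\small\it
``I don't think we have a completely satisfactory relativistic quantum-mechanical model, even one that doesn't agree with nature, but, at least, agrees with the logic that the sum of probability of all alternatives has to be 100\%.''

\hfill ---{\bf R. P. Feynman,} Nobel Lecture (1965), as quoted in \cite{Lie2022}
\end{quote}

Kiessling, Lienert and Tahvildar-Zadeh \cite{KLTZ2020} showed that in one space dimension the Compton effect can be treated as C.~G.~Darwin \cite{Dar1932} had wished, as a collision of two particles that keep their identity. Their model has a covariant two-time wave function whose Born density integrates to one on every Cauchy surface. They asked for the same in three space dimensions, and beyond that for a theory of any fixed number of electrons and photons. Their model has since been extended to three bodies, still in one dimension \cite{FLTZ2023}.

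In three dimensions both obvious mechanisms of interaction fail. The coincidence set is too small to carry a boundary condition for a Dirac operator \cite{Sve1981}, and multiplicative potentials are largely excluded by the consistency condition for multi-time equations \cite{PT2014,DN2016}. We use a different mechanism. Its parameters are an electron-electron potential $v$, an electron-photon form factor $b$, and a proper time $L\in(0,\infty]$; they are specified in Sections 2 and 3.

\begin{thm*}
For all $n$ and $l$, every positive-energy state $\phi$ of $n$ incoming electrons and $l$ incoming photons determines a multi-time wave function $\Psi_\phi$, linear in $\phi$, with the following properties.
\begin{enumerate}
\item[(i)] $\Psi_\phi$ transforms as a spinor field under the connected Poincar\'e group (Theorem \ref{thm:exist}).
\item[(ii)] The Born density of $\Psi_\phi$ integrates to $\|\phi\|^2$ on every Cauchy surface, even if each particle is given its own surface (Theorem \ref{thm:born}).
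\item[(iii)] If $l=0$ and $L<\infty$, the wave function of two distant clusters factorizes (Theorem \ref{thm:cluster}).
\item[(iv)] If $l=0$ and $v$ is repulsive, the limit $c,L\to\infty$ is the $n$-body Schr\"odinger theory with pair potential $v$. Coulomb repulsion can be obtained as well (Theorem \ref{thm:nr}, Corollary \ref{cor:coulomb}).
\item[(v)] For $n=l=1$ there is a Poincar\'e-invariant scattering operator, unitary above a threshold, which produces Compton scattering (Theorem \ref{thm:compton}).
\end{enumerate}
\end{thm*}

The idea is to regard $\Psi_\phi$ as a spinor field in its first variable whose values are \emph{states of the remaining system}. This field obeys a Dirac equation with a self-adjoint operator-valued potential. Gauss' theorem then gives (ii), one variable at a time, and no consistency condition arises. The main task is to find potentials that are bounded, exactly covariant, and sensitive to the way the remaining particles have deflected one another. We build them recursively, by evolving those particles along hyperboloids up to the past light cone of the field point.

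The closest earlier result is due to Lienert \cite{Lie2022}. He derived the conservation law (ii) for solutions of a two-particle integral equation with a retarded light-cone kernel, without treating their existence. Retardation and unequal roles for the variables are already essential there. Lienert and N\"oth proved existence for related integral equations on spacetimes with an initial time, for two Dirac particles \cite{LN2019} and for $N$ scalar particles \cite{LN2020}, but without conservation of probability. In another tradition, interacting unitary representations of the Poincar\'e group were built by Bakamjian and Thomas \cite{BT1953}, and cluster-separable ones by Sokolov \cite{Sok1978} and by Coester and Polyzou \cite{CP1982}. These come without a covariant wave function obeying Born's rule. We know of no earlier interacting $N$-body theory in $3+1$ dimensions with both (i) and (ii).

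Several of our ingredients are borrowed. An operator-valued potential in Dirac's equation goes back to Dirac, Fock and Podolsky \cite{DFP1932}, and solving a field equation in terms of incoming fields goes back to Yang and Feldman \cite{YF1950}. For two particles our equation is a position-space form of Gross's spectator equation \cite{Gro1969}, with a special kernel; see also the $N$-quantum approach \cite{GRS1995}. The photon current is that of \cite{KTZ2018}.

The result has limits. The couplings are Lorentz scalars, and we do not reproduce the Klein--Nishina formula. The particles act on each other at a distance, so the tensor current need not be conserved in each variable separately, and we construct no trajectories. The state space is the antisymmetric one, and $\Psi_\phi$ is antisymmetric in the remote past and in the limit (iv), but in general it is not antisymmetric at finite times. Time-reversal invariance is not claimed.

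The paper is organized as follows. Section 2 contains the one-body material, and Section 3 defines the model. Sections 4 to 8 prove (i) to (v) in that order. Section 9 lists open problems. Three technical propositions are proved in the appendices.

\section{Preliminaries}

We use the signature $(+,-,-,-)$ and, except in Section 7, units with $\hbar=c=1$. We write $x=(t,\bx)$, $\beta=\gamma^0$, $\alpha^j=\gamma^0\gamma^j$ and $\gamma(X)=\gamma^\mu X_\mu$, and $|x|$ is the Euclidean norm. The Poincar\'e group is $\R^4\rtimes SL(2,\C)$, with elements $g=(a,A)$, and $D(A)$ is the Dirac spinor representation. The letter $U$ denotes the free unitary representation on whichever space is under discussion. For an operator $W$ on such a space we set
\[
W(x):=U(x)WU(x)^*,\qquad x\in\R^4 .
\]
We call $W$ \emph{invariant} if it commutes with $SL(2,\C)$. In that case $W(gx)=U(g)W(x)U(g)^*$.

\subsection{The Dirac equation with an operator-valued potential}

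Let $\cH=L^2(\R^3;\C^4)$ and $H_0=-i\alpha\cdot\nabla+m\beta$. Let $\cK$ be a separable Hilbert space, and let $V(x)$ be a uniformly bounded, strongly continuous family of self-adjoint operators on $\cK$. Consider the following equation for $\chi:\R^4\to\C^4\otimes\cK$:
\begin{equation}\label{eq:dirac}
(i\gamma^\mu\partial_\mu-m)\chi(x)=V(x)\chi(x),\qquad\text{that is,}\qquad i\partial_t\chi=(H_0+\beta V(t,\bx))\chi .
\end{equation}
The Dyson series gives a unitary propagator $\cU(t,s)$ on $\cH\otimes\cK$, under which supports spread at most with speed one. A \emph{solution} is a field $\chi(t)=\cU(t,0)\chi(0)$. For a vector $\xi\in\cH\otimes\cK$, the symbol $\xi(x)$ denotes the \emph{free} solution with initial value $\xi$.

Let $\Sigma=\{(s(\bx),\bx)\}$ be the graph of a $1$-Lipschitz function $s$. We call it a \emph{Cauchy surface} if $|\bx|-|s(\bx)|\to\infty$ as $|\bx|\to\infty$; every achronal Cauchy surface has this form. For smooth $\chi$ put
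\[
(R_\Sigma\chi)(\bx):=\big(1-\alpha\cdot\nabla s(\bx)\big)^{1/2}\chi(s(\bx),\bx).
\]
Then $|R_\Sigma\chi|^2d^3x=\overline\chi\gamma^\mu\chi\,d\sigma_\mu$ is the flux through $\Sigma$.

\begin{prop}\label{prop:flux}
Let $m\ge0$, let $\chi$ solve \eqref{eq:dirac}, and let $\chi_\varepsilon$ be its spacetime mollification. Then $R_\Sigma\chi:=\lim_{\varepsilon\to0}R_\Sigma\chi_\varepsilon$ exists in $L^2_{\rm loc}$, and the resulting flux does not depend on the Lorentz frame. Moreover $\|R_\Sigma\chi\|\le\|\chi(0)\|$, with equality if $\Sigma$ is a Cauchy surface.
\end{prop}

The proof is in Appendix A.

\subsection{Electrons}

Fix $m>0$. Let $P_+$ project $\cH$ onto the positive-energy subspace $\cH_+$. Put $E(\bp)=(m^2+\bp^2)^{1/2}$ and $p=(E(\bp),\bp)$. Let $v$ be a real radial function on $\R^3$ whose Fourier transform is
\[
\int v(\bx)e^{-i\mathbf q\cdot\bx}d^3x=\tilde v(|\mathbf q|^2),\qquad \tilde v\in C_c^\infty([0,\infty)).
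\]
Define $\Wel$ on $\cH$ by
\begin{equation}\label{eq:Wel}
\widehat{\Wel u}(\bp')=(2\pi)^{-3}\int\tilde v(Q^2)\,P_+(\bp')\beta P_+(\bp)\,\hat u(\bp)\,d^3p,\qquad Q^2=-(p'-p)^2 .
\end{equation}

An \emph{electron packet centered at} $a=(0,\ba)$ is a vector $u=U(a)P_+u^0$ with $\widehat{u^0}\in C_c^\infty(\R^3;\C^4)$. Its velocity set is $\cV=\nabla E(\supp\widehat{u^0})$, and its \emph{tube} is $B(t)=\ba+t\cV$.

\begin{prop}\label{prop:Wel}
$\Wel$ is bounded, self-adjoint and invariant. If $u$ is a packet, $\delta>0$, and $d:=\dist(\bx,B(t))\ge\delta|t|$, then for every $M$
\[
|u(x)|+\|\Wel(x)u\|\le C_M(1+d)^{-M}.
\]
In particular $\Wel(0,\bx)\to0$ strongly as $|\bx|\to\infty$.
\end{prop}

\subsection{Photons}

For $z,z'\in\C^2$ let $k(z)^\mu=z^\dagger\sigma^\mu z$ and $[z,z']=z_1z_2'-z_2z_1'$. The vector $k(z)$ is null, the bracket is $SL(2,\C)$-invariant, and $k(z)\cdot k(z')=2|[z,z']|^2$. Lebesgue measure $d^4z$ pushes forward to a multiple of $d^3k/|\bk|$. The one-photon space, with helicities $\pm1$, is $\fh=\fh_+\oplus\fh_-$, where
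\[
\fh_\pm=\{f\in L^2(\C^2): f(e^{i\theta}z)=e^{\mp2i\theta}f(z)\},\qquad (U(a,A)f)(z)=e^{ik(z)\cdot a}f(A^{-1}z).
\]

Let $r_+(z)$ be $z$ regarded as a right-handed Dirac spinor, and let $r_-(z)$ be its charge conjugate. For a future-directed unit timelike vector $X$, the photon wave function is
\begin{equation}\label{eq:F}
F^Xf(y)=C\int(r_+\otimes r_++r_-\otimes r_-)(z)\,\frac{e^{-ik(z)\cdot y}}{\sqrt{X\cdot k(z)}}\,f(z)\,d^4z .
\end{equation}
It consists of the two gauge-invariant blocks of the wave function of \cite{KTZ2018}, with both indices raised. The probability current of \cite{KTZ2018} is $\overline F(\gamma^\mu\otimes\gamma(X))F$, where $F=F^Xf$.

The field $F$ solves \eqref{eq:dirac} with $m=0$ and $V=0$. Here $\cK=\C^4$ carries the second index and has the inner product $\overline a\gamma(X)a'$. In the rest frame of $X$, Plancherel's theorem shows that the total flux is a fixed multiple of $\|f\|^2$, and we choose $C$ to make it $\|f\|^2$. By Proposition \ref{prop:flux}, $R_\Sigma F^X$ is then an isometry for every Cauchy surface $\Sigma$.

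For real $b\in C_c^\infty([0,\infty))$ define
\begin{equation}\label{eq:Wph}
(\Wph f)(z)=\int G([z,z'])f(z')\,d^4z',\qquad G(\zeta)=b(|\zeta|^2)\,\mathrm{Re}(\zeta^2).
\end{equation}
A \emph{photon packet} is an element of $\fh\cap C_c^\infty(\C^2\setminus\{0\})$. Let $\cD$ be the Euler vector field of $\C^2=\R^4$.

\begin{prop}\label{prop:Wph}
$\Wph$ is a bounded, self-adjoint, invariant operator on $\fh$ that exchanges the helicities. Let $f$ be a packet, and let $\omega$ be a smooth real function with $\cD\omega\ne0$ on $\supp f$. Then
\[
\|\Wph e^{-it\omega}f\|\le C_M(1+|t|)^{-M},
\]
uniformly over compact smooth families of such $f$ and $\omega$. In particular, for each $\varrho<1$ we have $\|\Wph(x)f\|\le C_M(1+|t|)^{-M}$ when $|\bx|\le\varrho|t|$.
\end{prop}

Propositions \ref{prop:Wel} and \ref{prop:Wph} are proved in Appendix B.

\section{The multi-time wave function and its equations}

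Fix the photon number $l\ge0$ and $L\in(0,\infty]$. Let
\[
\cK_n=\textstyle\bigwedge^n\cH_+\otimes\mathrm{Sym}^l\fh\ \subset\ \cE_n=\cH^{\otimes n}\otimes\mathrm{Sym}^l\fh ,
\]
and let $\Pi_n$ project $\cE_n$ onto $\cK_n$. The state space is $\cK_n$. Note that $\cK_n\subset\cH_+\otimes\cK_{n-1}$. On $\cE_n$, let $Y_n$ be the sum of $\Wel$ over all electrons and of $\Wph$ over all photons.

\subsection{The potentials}

We define invariant operators $T_n$ and $V_n$ recursively. Set $T_0=1$ and, for $n\ge0$,
\begin{equation}\label{eq:V}
V_n:=(T_n\Pi_n)^*\,Y_n\,T_n\Pi_n .
\end{equation}
Suppose $T_{n-1}$, and hence $V_{n-1}$, is known. Let $\Sigma_\sigma$ be the hyperboloid $t=-(\sigma^2+\bx^2)^{1/2}$, and let $R_\sigma\xi$ be $R_{\Sigma_\sigma}$ applied to the free solution $\xi(x)$. By Proposition \ref{prop:flux}, $R_\sigma$ is a contraction. On $\cE_n=\cH\otimes\cE_{n-1}$ put
\begin{equation}\label{eq:h}
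h_{n,\sigma}:=R_\sigma^*\,\beta V_{n-1}(\cdot)\,R_\sigma ,
\end{equation}
where $V_{n-1}(y)$ acts at the point $y\in\Sigma_\sigma$. This operator is self-adjoint, measurable in $\sigma$, and bounded by $\|V_{n-1}\|$. For $|\mathbf q|\le1$ we have
\[
(1-\alpha\cdot\mathbf q)^{1/2}\beta(1-\alpha\cdot\mathbf q)^{1/2}=(1-\mathbf q^2)^{1/2}\beta .
\]
Therefore
\[
\langle\xi',h_{n,\sigma}\xi\rangle=\int_{\Sigma_\sigma}\overline{\xi'}(y)V_{n-1}(y)\xi(y)\,dS(y),
\]
with $dS$ the induced volume, and so $h_{n,\sigma}$ is invariant. Define unitaries $\tau_{n,\sigma}$, and then $T_n$, by
\begin{equation}\label{eq:T}
\partial_\sigma\tau_{n,\sigma}=-i\tau_{n,\sigma}h_{n,\sigma},\quad\tau_{n,0}=1,\qquad T_n:=(1\otimes T_{n-1})\,\tau_{n,L}.
\end{equation}
Each $\tau_{n,\sigma}$ preserves $\cH\otimes\cK_{n-1}$. If $L<\infty$, then $T_n$ is unitary on $\cE_n$. If $L=\infty$, then $\tau_{n,\infty}$ means the strong limit on $\cH_+\otimes\cK_{n-1}$, which exists by Proposition \ref{prop:cook}, and $T_n$ is an isometry on $\cK_n$. In both cases
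\[
\|V_n\|\le n\|\Wel\|+l\|\Wph\|.
\]

\begin{rem}
Equation \eqref{eq:T} is an interaction-picture evolution from $\Sigma_L$ to the past light cone of the origin. Thus $V_n(x)$ takes into account the mutual deflections of its $n+l$ sources within proper time $L$ before $x$. Without $T_n$, a particle would respond only to the incoming motion of the others.
\end{rem}

\subsection{The wave function}

For $\phi\in\cH_+\otimes\cK_{n-1}$ let $\chi_\phi:\R^4\to\C^4\otimes\cK_{n-1}$ solve
\begin{equation}\label{eq:main}
(i\gamma^\mu\partial_\mu-m)\chi_\phi(x)=V_{n-1}(x)\chi_\phi(x),\qquad\lim_{t\to-\infty}\|\chi_\phi(t)-e^{-itH_0}\phi\|=0 .
\end{equation}
We write $\Omega_n(t)\phi=\chi_\phi(t)$. The wave function of $\phi\in\cK_0$ is $\Psi_\phi=(F^X)^{\otimes l}\phi$. The wave function of $\phi\in\cK_n$ is
\begin{equation}\label{eq:Psi}
\Psi_\phi(x_1,\dots,x_n;y_1,\dots,y_l):=\Psi_{\chi_\phi(x_1)}(x_2,\dots,x_n;y_1,\dots,y_l),
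\end{equation}
where the spinor index of $\chi_\phi$ is carried along. Its values lie in $(\C^4)^{\otimes(n+2l)}$.

For two particles the equations read
\[
(i\gamma_1^\mu\partial_{1\mu}-m)\Psi=W(x_1)\Psi,\qquad(i\gamma_2^\mu\partial_{2\mu}-m_2)\Psi=0 .
\]
Here $(W,m_2)$ is $(\Wel,m)$ or $(\Wph,0)$, and $W(x_1)$ acts on the solution space of the second equation.

\begin{rem}
On $\bigoplus_n\cK_n$ put $\psi(x)\phi=\sqrt n\,\chi_\phi(x)$ and $V=\bigoplus_nV_n$. Then the equations \eqref{eq:main} combine into one nonlocal, number-conserving field equation $(i\gamma^\mu\partial_\mu-m)\psi=V\psi$. For $l=0$, \eqref{eq:Psi} is the familiar expression $n!^{-1/2}\langle\emptyset|\psi(x_n)\cdots\psi(x_1)|\phi\rangle$.
\end{rem}

\section{Existence and covariance}

Call electron packets $u_1,\dots,u_n$, with centers $a_j$ and tubes $B_j$, \emph{$\delta$-separated} if
\[
\dist(B_j(t),B_k(t))\ge2\delta|t|\qquad\text{for all $t$ and all } j\ne k .
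\]
If $l>0$ we also require $a_j=0$ for all $j$. Let $f$ be a symmetrized product of $l$ photon packets. The corresponding \emph{test vectors} are
\[
\phi=u_1\wedge\dots\wedge u_n\otimes f,\qquad\zeta=u_1\otimes\phi',\qquad\text{where }\phi'=u_2\wedge\dots\wedge u_n\otimes f .
\]
Packets centered at $0$ with disjoint momentum supports are $\delta$-separated for some $\delta>0$. The test vectors made from them form Poincar\'e-invariant total subsets of $\cK_n$ and of $\cH_+\otimes\cK_{n-1}$, respectively.

\begin{prop}\label{prop:cook}
The recursion \eqref{eq:V}--\eqref{eq:T} is well defined for $L=\infty$. For every $L$, all test vectors, all $x$ with $t\le0$, and all $M$,
\begin{align}
\|V_{n-1}(x)\zeta(x)\|&\le C_M(1+|x-a_1|)^{-M},\label{eq:c1}\\
\|(T_n(x)-1)\phi\|&\le C_M(1+|t|)^{-M}.\label{eq:c2}
\end{align}
The constants do not depend on $L$, and they depend on the centers only through $\delta$.
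\end{prop}

\begin{proof}
We use induction on $n$. Estimate \eqref{eq:c2} is trivial for $n=0$; assume it for $n-1$. If $l>0$, decrease $\delta$ so that the $\delta$-neighborhoods of the velocity sets lie in a ball of radius $\varrho<1$.

We have $\zeta(x)=u_1(x)\otimes\phi'$, and $u_1$ is bounded. Let $d=\dist(\bx,B_1(t))$. If $d\ge\delta|t|$, then $|x-a_1|\le Cd$, and \eqref{eq:c1} follows from the decay of $u_1(x)$ in Proposition \ref{prop:Wel}.

If $d<\delta|t|$, then $|x-a_1|\le C|t|$, and $\dist(\bx,B_j(t))\ge\delta|t|$ for $j\ge2$. When $l>0$ we also have $|\bx|\le\varrho|t|$. Now
\[
\|V_{n-1}(x)\phi'\|\le\|Y_{n-1}(x)\phi'\|+\|Y_{n-1}\|\,\|(T_{n-1}(x)-1)\phi'\| .
\]
The first term decays rapidly in $t$ by Propositions \ref{prop:Wel} and \ref{prop:Wph}. The second does so by the induction hypothesis. This proves \eqref{eq:c1}.

On the hyperboloid $x+\Sigma_\sigma$ the time coordinate is at most $t-\sigma$. Hence
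\begin{equation}\label{eq:c3}
\|h_{n,\sigma}(x)\zeta\|\le\sqrt2\Big(\int_{x+\Sigma_\sigma}\|V_{n-1}(y)\zeta(y)\|^2d^3y\Big)^{1/2}\le C_M(1+|t|+\sigma)^{-M}.
\end{equation}
Integrating \eqref{eq:T} in $\sigma$ shows that $\tau_{n,\sigma}\zeta$ converges as $\sigma\to\infty$, so $\tau_{n,\infty}$ exists. It also shows that $\|(\tau_{n,L}(x)-1)\zeta\|$ decays rapidly in $t$. Finally, $\phi$ is a linear combination of $n$ vectors of the form $\zeta$, and
\[
T_n-1=(1\otimes T_{n-1})(\tau_{n,L}-1)+1\otimes(T_{n-1}-1).
\]
This gives \eqref{eq:c2}.
\end{proof}

\begin{thm}\label{thm:exist}
Problem \eqref{eq:main} has a unique solution for every $\phi$. For $\phi\in\cK_n$, the wave function $\Psi_\phi$ is a continuous function of its $n+l$ times with values in $L^2$. As all times tend to $-\infty$, its $L^2$ distance from the free wave function of $\phi$ tends to zero. For $g=(a,A)$,
\begin{equation}\label{eq:cov}
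\Psi^{AX}_{U(g)\phi}(gx_1,\dots,gy_l)=D(A)^{\otimes(n+2l)}\,\Psi^X_\phi(x_1,\dots,y_l).
\end{equation}
In particular, the energy-momentum spectrum lies in the closed forward cone.
\end{thm}

\begin{proof}
Let $\cU$ be the propagator of \eqref{eq:main}. For a test vector $\zeta$,
\[
\partial_s\,\cU(t,s)e^{-isH_0}\zeta=i\,\cU(t,s)\,\beta\,(V_{n-1}\zeta)(s,\cdot),
\]
and by \eqref{eq:c1} the norm of the right side decays rapidly as $s\to-\infty$. So the isometry
\begin{equation}\label{eq:Om}
\Omega_n(t)=\operatorname*{s-lim}_{s\to-\infty}\cU(t,s)e^{-isH_0}
\end{equation}
exists on $\cH_+\otimes\cK_{n-1}$ and solves \eqref{eq:main}. Uniqueness follows from the unitarity of $\cU$.

At fixed times, $\phi\mapsto\Psi_\phi$ is the composition of $\Omega_n(t_1)$, $1\otimes\Omega_{n-1}(t_2)$, and so on, followed by the photon maps. Each factor is bounded and strongly continuous, and $e^{itH_0}\Omega_k(t)\to1$ strongly as $t\to-\infty$. This gives the continuity and the asymptotics.

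For covariance we characterize $\chi_\zeta$ without reference to a frame. For a bounded Borel set $O\subset\R^4$ let
\[
\chi^O(t)=-i\int_{-\infty}^t\cU(t,s)\,\beta\,(1_OV_{n-1}\zeta)(s,\cdot)\,ds .
\]
This field solves
\[
(i\gamma^\mu\partial_\mu-m-V_{n-1})\chi^O=1_OV_{n-1}\zeta
\]
and is supported in the causal future of a bounded set. It is the only $L^2_{\rm loc}$ field with these two properties, by Duhamel's formula and Gronwall's inequality. The transformation
\[
\chi\mapsto(D(A)\otimes U(g))\,\chi(g^{-1}\,\cdot)
\]
therefore takes the field belonging to $(O,\zeta)$ to the one belonging to $(gO,U(g)\zeta)$. Along any exhaustion $O\uparrow\R^4$, dominated convergence gives $\chi^O\to\chi_\zeta-\zeta$ in $L^2_{\rm loc}$. Hence
\[
\chi_{U(g)\zeta}(gx)=(D(A)\otimes U(g))\,\chi_\zeta(x),
\]
and this extends to all of $\cH_+\otimes\cK_{n-1}$ by density. Now \eqref{eq:cov} follows from \eqref{eq:Psi} by induction. The case $n=0$ is evident from \eqref{eq:F}.
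\end{proof}

\begin{rem}
The vector $X$ enters only the position representation \eqref{eq:F} of the photons. It does not occur in \eqref{eq:main}, and it is absent when $l=0$. As in \cite{KTZ2018,KLTZ2020}, it can be extracted from the state, for example as the direction of the mean total four-momentum when that is finite.
\end{rem}

\section{Conservation of probability}

The tensor current of $\Psi=\Psi_\phi$ is the same expression as for free particles:
\[
j^{\mu_1\dots\mu_n\nu_1\dots\nu_l}=\overline\Psi\,\big[\gamma^{\mu_1}\otimes\dots\otimes\gamma^{\mu_n}\otimes(\gamma^{\nu_1}\otimes\gamma(X))\otimes\dots\otimes(\gamma^{\nu_l}\otimes\gamma(X))\big]\,\Psi .
\]

\begin{thm}\label{thm:born}
Let $\phi\in\cK_n$, let $N=n+l$, and let $\Sigma_1,\dots,\Sigma_N$ be Cauchy surfaces. Let $\Psi_\varepsilon$ be $\Psi_\phi$ mollified in each spacetime variable. Then $(R_{\Sigma_1}\otimes\dots\otimes R_{\Sigma_N})\Psi_\varepsilon$ converges in $L^2_{\rm loc}$, and the resulting nonnegative density satisfies
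\begin{equation}\label{eq:born}
\int_{\Sigma_1\times\dots\times\Sigma_N}j^{\mu_1\dots\nu_l}\,d\sigma_{\mu_1}(x_1)\cdots d\sigma_{\nu_l}(y_l)=\|\phi\|^2 .
\end{equation}
In particular, the values of $\Psi_\phi$ on $\Sigma^N$, for any one Cauchy surface $\Sigma$, determine $\Psi_\phi$ everywhere.
\end{thm}

\begin{proof}
Fix a ball $O\subset\R^3$ and a sequence $\varepsilon\to0$. For $j\le n$ consider the operators
\[
I_{j,\varepsilon}:\cK_{n-j+1}\to\cH\otimes\cK_{n-j},\qquad I_{j,\varepsilon}\eta=1_O\,R_{\Sigma_j}(\chi_\eta)_\varepsilon .
\]
By Proposition \ref{prop:flux} they converge strongly to $1_OI_j$, where $I_j\eta=R_{\Sigma_j}\chi_\eta$ is an isometry. In particular they are uniformly bounded. For $j>n$ define $I_{j,\varepsilon}$ and $I_j$ on $\fh$ in the same way, using $F^X$.

By \eqref{eq:Psi}, the restriction of $(R_{\Sigma_1}\otimes\dots\otimes R_{\Sigma_N})\Psi_\varepsilon$ to $O^N$ equals $I_{N,\varepsilon}\cdots I_{1,\varepsilon}\phi$, with identity factors understood. It therefore converges to the restriction of $I_N\cdots I_1\phi$. This vector has norm $\|\phi\|$, which is \eqref{eq:born}. The last assertion follows by linearity.
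\end{proof}

\begin{rem}
Take $\|\phi\|=1$ and all surfaces equal. Summing the density over the orderings of the electrons, and of the photons, gives the Born distribution of the unordered configuration. The proof also shows that the marginal of $x_1,\dots,x_k$ does not depend on the remaining surfaces and comes from a current that is conserved in $x_k$. For $k=1$ this is the causal conserved current $\overline{\chi_\phi}\gamma^\mu\chi_\phi$.
\end{rem}

\section{Cluster separability}

In this section $l=0$ and $L<\infty$. Let $n=p+q$. For functions $\xi$ of $p$ variables and $\eta$ of $q$ variables, not necessarily antisymmetric, let
\[
\xi\wedge\eta=\binom np^{-1/2}\sum_{|I|=p}\pm\,\xi(x_I)\,\eta(x_{I^c})
\]
be the sum over all shuffles with their signs. Spin indices, and times if present, move with the variables. On $\cK_p\times\cK_q$ this is the exterior product. Separating the first variable gives
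\begin{equation}\label{eq:shuffle}
(\xi\wedge\eta)(x_1,\cdot)=\sqrt{p/n}\;\xi(x_1,\cdot)\wedge\eta+(-1)^p\sqrt{q/n}\;\xi\wedge\eta(x_1,\cdot).
\end{equation}

\begin{thm}\label{thm:cluster}
Let $\phi\in\cK_p$, $\phi'\in\cK_q$, and $a=(0,r\be)$ with $|\be|=1$. For all fixed $t_1,\dots,t_n$,
\[
\lim_{r\to\infty}\big\|\Psi_{\phi\wedge U(a)\phi'}-\Psi_\phi\wedge\Psi_{U(a)\phi'}\big\|_{L^2(\R^{3n})}=0 .
\]
\end{thm}

By covariance this covers every spacelike direction, in a frame where $a^0=0$. Different shuffles concentrate on disjoint regions as $r\to\infty$. The two clusters thus become independent, each with its own Born distribution.

\begin{proof}
Define $J:\cE_p\otimes\cK_q\to\cE_n$ by $J(\xi\otimes\eta)=\xi\wedge U(a)\eta$, using the same letter for all $p$ and $q$. Write $\simeq$ when a difference tends to zero strongly as $r\to\infty$. All operators below are bounded uniformly in $r$, so such relations may be checked on total sets.

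We shall use packets centered at $0$ for the first cluster and at $a$ for the second. Call them \emph{generic} if their velocity sets are pairwise disjoint, and if $\cV_j-\cV_k$ misses the line $\R\be$ whenever $j$ and $k$ belong to different clusters. The excluded momenta form a closed null set, so products of generic packets are total. Generic packets are $\delta$-separated with $\delta$ independent of $r$. Hence Proposition \ref{prop:cook} holds for them uniformly in $r$.

\smallskip
{\bf Step 1.} We claim that on $\cE_p\otimes\cK_q$
\begin{align}
T_nJ&\simeq J(T_p\otimes1),\label{eq:cl1}\\
V_n(x)J&\simeq J(V_p(x)\otimes1)\quad\text{for each }x.\label{eq:cl2}
\end{align}
We first show that \eqref{eq:cl1} implies \eqref{eq:cl2}. Since $T_n$ and $T_p$ are unitary, \eqref{eq:cl1} gives $T_n^*J\simeq J(T_p^*\otimes1)$. Next, $\Pi_nJ=J(\Pi_p\otimes1)$. Also $Y_nJ\simeq J(Y_p\otimes1)$, because $\Wel(-a)\to0$ strongly. Together these give \eqref{eq:cl2} for $x=0$. Since $J$ intertwines the translations, it follows for all $x$.

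\smallskip
{\bf Step 2.} We prove \eqref{eq:cl1} by induction on $n$, the case $n=0$ being trivial. We treat the two terms of \eqref{eq:shuffle} separately.

The first term is a multiple of $(1\otimes J)(\xi\otimes\eta)$, where $\xi\in\cH\otimes\cE_{p-1}$. Since $R_\sigma$ acts only on the first factor, \eqref{eq:cl2} for $n-1$ and dominated convergence on $\Sigma_\sigma$ give
\[
h_{n,\sigma}(1\otimes J)\simeq(1\otimes J)(h_{p,\sigma}\otimes1).
\]
The Dyson series on the finite interval $[0,L]$ gives the same relation between $\tau_{n,L}$ and $\tau_{p,L}$. Using \eqref{eq:cl1} for $n-1$, we obtain $T_n(1\otimes J)\simeq(1\otimes J)(T_p\otimes1)$.

For the second term it suffices to consider
\[
\zeta=U(a)u\otimes J(\xi\otimes\eta'),\qquad u\in\cH_+,\quad\eta'\in\cK_{q-1}.
\]
We claim that $h_{n,\sigma}\zeta\to0$. Since $V_{n-1}=V_{n-1}\Pi_{n-1}$, we may replace $\xi$ by $\Pi_p\xi$ in this claim. We may then assume that $\zeta$ is a test vector made of generic packets. Its first packet is centered at $a$, and $|y-a|\ge r/\sqrt2$ for $y\in\Sigma_\sigma$. The claim therefore follows from \eqref{eq:c1} and the first inequality in \eqref{eq:c3}.

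Dominated convergence in $\sigma$ now gives $\tau_{n,L}\zeta-\zeta\to0$. By \eqref{eq:cl1} for $n-1$,
\[
T_n\zeta-U(a)u\otimes J(T_p\xi\otimes\eta')\to0 .
\]
Reassembling the two terms by \eqref{eq:shuffle} proves \eqref{eq:cl1}.

\smallskip
{\bf Step 3.} By \eqref{eq:cl2} and the Dyson series, $1\otimes J$ asymptotically intertwines the propagators of \eqref{eq:main} for $p$ and for $n$ electrons over any finite time interval. On generic test vectors the limit \eqref{eq:Om} is uniform in $r$. Hence
\[
\Omega_n(t_1)(1\otimes J)\simeq(1\otimes J)(\Omega_p(t_1)\otimes1)\qquad\text{on }\cH_+\otimes\cK_{p-1}\otimes\cK_q .
\]
This handles the first term of \eqref{eq:shuffle}. For the second, translate by $-a$ and exchange the roles of the clusters. We obtain, in $\cH\otimes\cK_{n-1}$ at time $t_1$,
\[
\chi_{\phi\wedge U(a)\phi'}(x_1)-\sqrt{p/n}\;\chi_\phi(x_1)\wedge U(a)\phi'-(-1)^p\sqrt{q/n}\;\phi\wedge\chi_{U(a)\phi'}(x_1)\to0 .
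\]
Here $\chi_{U(a)\phi'}(x_1)=U(a)\chi_{\phi'}(x_1-a)$, and the shift in $x_1$ does not affect $L^2$ norms. Now apply \eqref{eq:Psi}, and use the theorem for $n-1$ in the remaining variables, with dominated convergence in $\bx_1$. By \eqref{eq:shuffle}, this proves the theorem by induction on $n$.
\end{proof}

\section{The nonrelativistic limit}

Let $l=0$. We restore $c\ge1$ and subtract the rest energy, which multiplies $\Psi_\phi$ by a phase. Thus $H_0=-ic\,\alpha\cdot\nabla+(\beta-1)mc^2$, and in \eqref{eq:Wel}
\[
E=(m^2c^4+c^2\bp^2)^{1/2},\qquad Q^2=|\bp'-\bp|^2-(E'-E)^2/c^2 .
\]
The hyperboloids become $t=-(\sigma^2+\bx^2/c^2)^{1/2}$, and $\nabla s$ becomes $c\nabla s$ in $R_\Sigma$.

Appendix B shows that the bounds of Proposition \ref{prop:Wel} are uniform in $c$, for fixed $u^0$. Disjoint compact sets of momenta have uniformly separated velocities. Hence \eqref{eq:c1}--\eqref{eq:c3} are uniform in $c$ as well.

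As $c\to\infty$, $P_+$ converges strongly to the projection onto $\cH^\infty=\{u:\beta u=u\}=L^2(\R^3;\C^2)$. Put $\cK_n^\infty=\bigwedge^n\cH^\infty$ and
\[
H_n^0=-\sum_j\frac{\Delta_j}{2m},\qquad H_n=H_n^0+\sum_{j<k}v(\bx_j-\bx_k),\qquad Z_n=\operatorname*{s-lim}_{t\to-\infty}e^{itH_n}e^{-itH_n^0}.
\]
For zero particles the Hamiltonians are understood to vanish, and $Z_0=1$.

Suppose $v$ is \emph{repulsive}, that is, nonincreasing in $|\bx|$. By the virial theorem no subsystem has a bound state. Asymptotic completeness holds for Schwartz pair potentials \cite{SS1987,Gra1990}, and the free channel is now the only channel. Therefore $Z_n$ is unitary. It commutes with permutations and spatial translations, and $H_nZ_n=Z_nH_n^0$.

\begin{thm}\label{thm:nr}
Let $v$ be repulsive, and let $L=L(c)\to\infty$ as $c\to\infty$; the value $L=\infty$ is allowed. Then for $\phi\in\cK_n^\infty$ the equal-time wave function satisfies
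\[
\Psi_{\Pi_n\phi}(t,\dots,t)\longrightarrow e^{-itH_n}Z_n\phi\qquad\text{in }L^2(\R^{3n}),
\]
locally uniformly in $t$. Every antisymmetric $L^2$ solution of the Schr\"odinger equation arises in this way.
\end{thm}

\begin{proof}
All operator limits are strong limits as $c\to\infty$. We use the following fact about contractions $A_c$:
\begin{equation}\label{eq:adj}
A_c\xi\to\eta\ \text{ and }\ \|\eta\|=\|\xi\|\qquad\Longrightarrow\qquad A_c^*\eta\to\xi .
\end{equation}
It holds because $\|A_c^*\eta-\xi\|^2\le2\|\xi\|^2-2\,\mathrm{Re}\langle\eta,A_c\xi\rangle$.

On $\cH^\infty$ we have $e^{-itH_0}\to e^{it\Delta/2m}$, locally uniformly in $t$. We also have $\Wel\to v(\bx)$, by convergence of the kernel \eqref{eq:Wel} on packets. For $u^0\in\cH^\infty$ with $\widehat{u^0}\in C_c^\infty$, the function $R_\sigma P_+u^0$ converges pointwise to $e^{-i\sigma\Delta/2m}u^0$. Its norm is at most that of the limit, so it converges in $L^2$. Together with \eqref{eq:adj}, this gives
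\begin{equation}\label{eq:Rlim}
R_\sigma\to e^{-i\sigma\Delta/2m},\qquad R_\sigma^*\to e^{i\sigma\Delta/2m}\qquad\text{on }\cH^\infty .
\end{equation}

We prove the theorem by induction on $n$, together with the following two limits on $\cK_n^\infty$:
\begin{align}
T_n\Pi_n&\to Z_n,\label{eq:n1}\\
V_n(x_c)&\to V_n^\infty(x):=Z_n^*e^{itH_n}\sum_jv(\bx_j-\bx)\,e^{-itH_n}Z_n\qquad\text{whenever }x_c\to x .\label{eq:n2}
\end{align}
The case $n=0$ is trivial.

First, \eqref{eq:n1} implies \eqref{eq:n2}. Indeed $Y_nT_n\Pi_n\phi\to\sum_jv(\bx_j)Z_n\phi$, and this vector lies in $\cK_n^\infty=Z_n\cK_n^\infty$. So \eqref{eq:adj} applies to $(T_n\Pi_n)^*$ and gives $V_n\to V_n^\infty(0)$. Conjugating with the translations gives \eqref{eq:n2}.

Now assume all three statements for $n-1$. By \eqref{eq:Rlim}, \eqref{eq:n2} and dominated convergence,
\[
h_{n,\sigma}\to e^{i\sigma\Delta_1/2m}\,V_{n-1}^\infty(-\sigma,\bx_1)\,e^{-i\sigma\Delta_1/2m}\qquad\text{on }\cH^\infty\otimes\cK_{n-1}^\infty .
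\]
The interaction-picture potential $e^{itH_0}\beta V_{n-1}(t,\bx_1)e^{-itH_0}$ of \eqref{eq:main} has the same limit, with $-\sigma$ replaced by $t$. This limit preserves $\cH^\infty\otimes\cK_{n-1}^\infty$. It is the interaction-picture potential of
\begin{equation}\label{eq:limit}
i\partial_t\chi=\Big(-\frac{\Delta_1}{2m}+V_{n-1}^\infty(t,\bx_1)\Big)\chi .
\end{equation}
So on finite intervals both Dyson series converge to that of \eqref{eq:limit}. On test vectors the contribution of the remote past is small uniformly in $c$, by \eqref{eq:c1} and \eqref{eq:c3}. Let $\Omega^\infty(t)\phi$ be the solution of \eqref{eq:limit} with incoming state $\phi$. We conclude that
\[
\Omega_n(t)(P_+\otimes\Pi_{n-1})\to\Omega^\infty(t),\qquad\tau_{n,L}(P_+\otimes\Pi_{n-1})\to\Omega^\infty(0).
\]

The substitution $\Phi(t)=(1\otimes e^{-itH_{n-1}}Z_{n-1})\chi(t)$ turns \eqref{eq:limit} into $i\partial_t\Phi=H_n\Phi$. It turns the incoming condition into $\|\Phi(t)-e^{-itH_n^0}\phi\|\to0$ as $t\to-\infty$. Hence
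\[
(1\otimes e^{-itH_{n-1}}Z_{n-1})\,\Omega^\infty(t)=e^{-itH_n}Z_n .
\]
By \eqref{eq:T}, this identity at $t=0$ gives \eqref{eq:n1}. By \eqref{eq:Psi}, it gives the convergence of the wave function for each $t$.

Finally, $\Psi_\phi(t,\dots,t)=\Psi_{U(-t,\mathbf 0)\phi}(0,\dots,0)$, and strong convergence of contractions is uniform on compact sets. So the convergence is locally uniform in $t$.
\end{proof}

\begin{cor}\label{cor:coulomb}
For any $e^2>0$ one can let $v$ depend on $c$ so that the following holds for all $n$. Every antisymmetric $L^2$ solution of the $n$-electron Schr\"odinger equation with pair potential $e^2/|\bx|$ is a limit of equal-time wave functions of the model as $c\to\infty$, locally uniformly in $t$.
\end{cor}

\begin{proof}
Take a real even function $w\ne0$ on $\R$ with $\hat w\in C_c^\infty$, and let
\[
v_1(r)=\int_r^\infty s\,w(s)^2ds .
\]
This is an even Schwartz function that is nonincreasing for $r>0$, and its one-dimensional Fourier transform $\hat v_1$ has compact support. The three-dimensional transform of $v_1(|\bx|)$ is $-2\pi\hat v_1'(q)/q$, so this potential is admissible in Section 2. Normalize it by $\int_0^\infty v_1=e^2$. Then
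\[
v_\nu(\bx)=\int_{1/\nu}^\nu v_1(s|\bx|)\,ds,\qquad\nu=2,3,\dots,
\]
is admissible and repulsive, and it increases to $e^2/|\bx|$.

By Hardy's inequality the corresponding Hamiltonians converge on the Sobolev space $H^2$ to the Coulomb Hamiltonian. Their unitary groups therefore converge strongly, locally uniformly in $t$. Apply Theorem \ref{thm:nr} for each $\nu$. A diagonal argument over $n$ and over countable dense sets of initial data then yields $\nu=\nu(c)$.
\end{proof}

\section{Compton scattering}

Let $n=l=1$, so that $V_0=\Wph$. Estimate \eqref{eq:c1} now holds for $t\ge0$ as well, because $T_0=1$. So besides $\Omega_-=\Omega_1(0)$ there is an outgoing isometry
\[
\Omega_+:\cH_+\otimes\fh\to\cH\otimes\fh ,
\]
given by \eqref{eq:Om} with $t=0$ and $s\to+\infty$. Put $S=\Omega_+^*\Omega_-$.

\begin{thm}\label{thm:compton}
\begin{enumerate}
\item[(a)] $S$ commutes with the Poincar\'e group.
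\item[(b)] $S$ is unitary on the subspace where the total invariant mass exceeds $m+\|\Wph\|$. For $\phi$ in this subspace, $\Psi_\phi$ approaches the free wave function of $S\phi$ as $t\to+\infty$.
\item[(c)] Replace $b$ by $\lambda b$. Between test vectors, $S=1-i\lambda S_1+O(\lambda^2)$, where the kernel of $S_1$ is a nonzero multiple of
\begin{equation}\label{eq:amp}
\delta^4(p'+k'-p-k)\;\overline u(p')u(p)\;G([z',z]).
\end{equation}
Here $u(p)$ denotes the positive-energy Dirac spinors, $k=k(z)$ and $k'=k(z')$.
\end{enumerate}
\end{thm}

The spin matrix $\overline u(p')u(p)$ never vanishes. On the helicity-flip components, $G$ has modulus $\frac14(k\cdot k')\,|b(k\cdot k'/2)|$. So for any incident energy and any nonzero deflection angle $\theta$ at which $b$ does not vanish, scattering near that energy and angle has positive probability for small $\lambda\ne0$. By (a), the photon energies in the rest frame of the incoming electron obey Compton's formula
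\[
\frac1{|\bk'|}-\frac1{|\bk|}=\frac{1-\cos\theta}m .
\]

\begin{proof}
(a) The proof of covariance in Theorem \ref{thm:exist} applies to outgoing solutions too. The number $\langle\Omega_+\phi',\Omega_-\phi\rangle$ is the polarized flux of two solutions. By Proposition \ref{prop:flux} it can be computed on any Cauchy surface, so it is unchanged when $U(g)$ is applied to both $\phi$ and $\phi'$.

\smallskip
(b) We first reduce to total momentum zero. The substitution $\chi(x)=U(x)\tilde\chi(x)$, followed by a Fourier transformation in $\bx$, turns \eqref{eq:main} into a family of equations on $\C^4\otimes\fh$ with Hamiltonians
\[
H(\bP)=H^0(\bP)+\beta\Wph,\qquad H^0(\bP)=|\bk|+\alpha\cdot(\bP-\bk)+m\beta .
\]
Here $\bP$ is the total momentum. The upper branch $\omega=|\bk|+E(\bP-\bk)$ of $H^0(\bP)$ has $\cD\omega>0$. By Proposition \ref{prop:Wph} and Cook's argument, the wave operators $\Omega_\pm(\bP)$ for this branch exist and are strongly continuous in $\bP$. Hence the fibers $S(\bP)$ of $S$ are weakly continuous.

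Pass to center-of-mass momenta and spins, a change of variables that is continuous in $\bP$. In these variables an operator commuting with the Poincar\'e group has the same fiber for almost every $\bP$. By continuity, the common fiber of $S$ is $S(\mathbf0)$. So it suffices to study $H=H(\mathbf0)$ and $H^0=H^0(\mathbf0)$. The branches of $H^0$ are $|\bk|\pm E(\bk)$. The upper one is the invariant mass, and the lower one is negative.

Fix the total angular momentum. Write $z=e^s\varpi$ with $\varpi\in S^3$, so that $|\bk|=e^{2s}$. Only finitely many spherical harmonics $\mathcal Y$ on $S^3$ occur. With respect to $ds$, the operator $\Wph$ has a matrix kernel $\kappa(s+s')$, obtained from
\[
\rho^2\int_{S^3}G(\rho[\varpi,\varpi'])\,\mathcal Y(\varpi')\,d\varpi'=\int_\C G(\zeta)\,\mathcal Y_\varpi(\zeta/\rho)\,d^2\zeta,\qquad\rho=e^{s+s'} .
\]
Here $\mathcal Y_\varpi$ is the density of the push-forward of $\mathcal Y\,d\varpi'$ under $\varpi'\mapsto[\varpi,\varpi']$, and it is smooth near $0$. The expression is $O(\rho^2)$ as $\rho\to0$. It is $O(1/\rho)$ as $\rho\to\infty$, because $\int G=0$. Applying $\rho\partial_\rho$ to the left side only replaces $G$ by another function of the form \eqref{eq:Wph}. Hence $\kappa$ is a Schwartz function.

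Let $\Theta$ be the spectral projection of $H^0$ for $(m+\varepsilon,\infty)$, where $\varepsilon>0$. Then $(H^0\pm i)^{-1}\Theta$ is multiplication by a matrix bounded by $Ce^{-2s}1_{s>s_0}$, for some $s_0$. An operator $f_1(s)f_2(-i\partial_s)$ with bounded, rapidly decreasing $f_1,f_2$ is trace class \cite[Thm.~XI.21]{RS1979}. Since $\Wph$ is a convolution composed with a reflection, $(H^0\pm i)^{-1}\Theta\beta\Wph$ is trace class in each angular momentum sector.

Put $\tilde H=H^0+(1-\Theta)\beta\Wph(1-\Theta)$. Then
\[
H-\tilde H=\Theta\beta\Wph+(1-\Theta)\beta\Wph\Theta ,
\]
and $H$, $\tilde H$ and $H^0$ have the same domain. So $(H+i)^{-1}-(\tilde H+i)^{-1}$ is trace class in each sector. By the Kuroda--Birman theorem \cite[Thm.~XI.9]{RS1979}, the wave operators of $(H,\tilde H)$ exist and are complete.

On the range of $1-\Theta$ we have $\tilde H\le m+\varepsilon+\|\Wph\|$. Above this energy $\tilde H$ therefore coincides with $H^0$, which is absolutely continuous. Thus $S(\mathbf0)$ is unitary there, and we let $\varepsilon\to0$. Finally, $\|S\phi\|=\|\phi\|$ implies $\Omega_-\phi=\Omega_+S\phi$, which is the asserted asymptotics.

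\smallskip
(c) Let $\chi^+_{\phi'}$ be the solution with outgoing state $\phi'$. Duhamel's formula gives
\[
\langle\phi',(S-1)\phi\rangle=-i\lambda\int\overline{\chi^+_{\phi'}}(x)\,\Wph(x)\,\phi(x)\,d^4x .
\]
For test vectors, \eqref{eq:c1} shows that $\int\|(\Wph\phi)(t,\cdot)\|\,dt<\infty$ and that
\[
\sup_t\|\chi^+_{\phi'}(t)-e^{-itH_0}\phi'\|=O(\lambda).
\]
So we may replace $\chi^+_{\phi'}$ by the free solution at a cost $O(\lambda^2)$. Integration over $x$ then gives \eqref{eq:amp}.
\end{proof}

\section{Summary and Outlook}

In $3+1$ dimensions, interaction among a fixed number of particles is compatible with Poincar\'e covariance, positive energy, and a Born density that is normalized on all Cauchy surfaces. With $L$ finite and growing with $c$, the same model is also cluster separable for electrons and has the Schr\"odinger limit. In particular, the two-body treatment of the Compton effect asked for in \cite{KLTZ2020} exists in three space dimensions.

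Whether such a theory can account for empirical electromagnetism remains open. That would require vector couplings, which are unbounded operators, and a treatment of bound clusters. We also do not know whether an interacting theory satisfying \eqref{eq:cov} and \eqref{eq:born} can have exactly antisymmetric wave functions. In our model the last electron variable obeys the free equation when $l=0$, so exact antisymmetry would remove the interaction.

Theorem \ref{thm:cluster} leaves two cases open. One is $L=\infty$, in which no earlier deflection is forgotten; there we do not control $T_n^*$. The other is $l>0$; there we have rapid decay of $\Wph(x)$ only in timelike directions. Finally, both a guiding law as in \cite{KLTZ2020} and a derivation of detection statistics as in \cite{LT2017} would have to accommodate the nonlocal transport of probability.

\appendix
\bigskip
\centerline{\bf\large APPENDIX}

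\section{The flux through a Lipschitz surface}

\begin{proof}[Proof of Proposition \ref{prop:flux}]
Let $\mathsf D=\partial_t+iH_0$. For a smooth field $u$ and $\eta\in C_c^\infty(\R^4)$, the divergence theorem gives
\begin{equation}\label{eq:gauss}
\int\eta(s(\bx),\bx)\,|R_\Sigma u|^2d^3x=\int_{t<s(\bx)}\Big(\overline u\gamma^\mu u\,\partial_\mu\eta+2\eta\,\mathrm{Re}\langle u,\mathsf Du\rangle\Big)d^4x .
\end{equation}
In $L^2_{\rm loc}(\R^4)$ we have $\chi_\varepsilon\to\chi$ and $\mathsf D\chi_\varepsilon\to-i\beta V\chi$. Taking $u=\chi_\varepsilon-\chi_{\varepsilon'}$ shows that $R_\Sigma\chi_\varepsilon$ converges in $L^2_{\rm loc}$. Any other smooth approximation with these two convergence properties has the same limit. So the flux is local and independent of the frame.

Now take $u=\chi_\varepsilon$ and let $\varepsilon\to0$. The last term in \eqref{eq:gauss} vanishes in the limit, because $\beta V$ is self-adjoint.

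Suppose first that $s$ has compact support. Subtract the identity for the surface $t=0$, choosing $\eta=1$ near the region between the two graphs, and let $\eta\uparrow1$. This gives $\|R_\Sigma\chi\|=\|\chi(0)\|$.

For general $s$, let $s_\rho$ be $s$ truncated at the heights $\pm(\rho-|\bx|)_+$. This function is $1$-Lipschitz and compactly supported, and $|s_\rho|\le|s|$. For large $\rho$ it equals $s$ on any given ball. Hence $\|R_\Sigma\chi\|\le\|\chi(0)\|$.

Finally, let $\Sigma$ be a Cauchy surface, and let $\chi(0)$ be supported in $|\bx|\le r$. The graphs of $s$ and $s_\rho$ meet $\supp\chi$ only over the bounded set where $|\bx|-|s(\bx)|\le r$. So their fluxes agree for large $\rho$, and equality holds. It extends to all data by density.
\end{proof}

\section{The one-body operators}

\begin{proof}[Proof of Proposition \ref{prop:Wel}]
We keep $c\ge1$ as in Section 7, and all constants below are independent of $c$. For $u\in\cH_+$, the function $E\hat u$ transforms as a spinor field on the mass shell. The measure $d\mu=mc^2d^3p/E$ and the quantity $Q^2$ are Lorentz invariant. So the Hermitian form defined by \eqref{eq:Wel} is invariant.

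A trace computation gives
\[
\|P_+(\bp')\beta P_+(\bp)\|_{\rm HS}^2=\frac{2m^2c^4+c^2Q^2/2}{EE'} .
\]
After the unitary map $\hat u\mapsto(E/mc^2)^{1/2}\hat u$ onto $L^2(d\mu)$, the kernel is therefore bounded by $C|\tilde v(Q^2)|$. The integral of this bound over $d\mu(\bp')$ does not depend on $\bp$, and at $\bp=0$ it is bounded uniformly in $c$. Schur's test bounds $\|\Wel\|$.

For the decay we may take $a=0$. The quantities $u(x)$ and $\widehat{\Wel U(-x)u}(\bp')$ are integrals of $e^{i(\bp\cdot\bx-tE)}$ against amplitudes supported in $\supp\widehat{u^0}$ with uniformly bounded derivatives. The second vanishes for $\bp'$ outside a fixed ball. The gradient of the phase has length at least $d$, and its higher derivatives are bounded by $C|t|\le Cd/\delta$. Repeated integration by parts gives the estimate.

The last assertion follows because packets are dense in $\cH_+$ and $\Wel$ vanishes on $\cH_+^\perp$.
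\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Wph}]
Write
\[
G(\zeta)=\int_\C\hat G(w)\,e^{i\,\mathrm{Re}(w\zeta)}d^2w .
\]
The function $\hat G$ is Schwartz, and $\hat G(0)=0$ because $G$ has mean zero. The operator on $L^2(\C^2)$ with kernel $e^{i\,\mathrm{Re}(w[z,z'])}$ is a Fourier transformation of $\R^4$ composed with an orthogonal map and a dilation. Its norm is $(2\pi)^2|w|^{-2}$. Hence
\[
\|\Wph\|\le(2\pi)^2\int|\hat G(w)|\,|w|^{-2}\,d^2w<\infty .
\]
The kernel $G([z,z'])$ is real, symmetric and $SL(2,\C)$-invariant. Its dependence on the phases of $z$ and $z'$ shows that $\Wph\fh_\pm\subset\fh_\mp$.

Integration by parts shows that $\Wph\cD$ is again of the form \eqref{eq:Wph}, with another $b$. With $f_1=f/\cD\omega$ we have
\[
e^{-it\omega}f=\frac it\Big(\cD\big(e^{-it\omega}f_1\big)-e^{-it\omega}\cD f_1\Big).
\]
Iterating this identity $M$ times gives the decay. For the last assertion take $\omega=|\bk|-\bk\cdot\bx/t$, for which $\cD\omega=2\omega\ge2(1-\varrho)|\bk|$.
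\end{proof}

\end{document}
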